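\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\ytableausetup{smalltableaux,centertableaux}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the characterization of queer supercrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

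\begin{abstract}
Gillespie, Hawkes, Poh and Schilling characterized the crystals of the quantum queer superalgebra by local axioms, three
connectivity axioms, and a graph on the type $A$ components. We give a short proof of their theorem. On the relevant words,
the odd crystal operator exchanges the order of two column insertions in the recording tableau, and the long case analysis of
the original proof becomes a comparison of two bumping routes. The argument also shows that two of the three connectivity
axioms can be omitted from the hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Kashiwara's theory of crystal bases~\cite{Kas91} attaches to an integrable representation of a quantum group a colored
directed graph, from which characters, branching rules and tensor product multiplicities can be read off. To apply the theory in
combinatorics, one has to recognize the graphs that arise in this way. For simply-laced types, Stembridge~\cite{Ste03} did so
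by a list of local axioms.

Crystal bases for the queer Lie superalgebra were constructed by Grantcharov et al.~\cite{GJKKK14,GJKKK15}. They carry an odd
operator $f_{-1}$ in addition to the type $A$ operators, and the crystals of tensor representations are the connected
components of the crystals of words $\BB^{\otimes\ell}$. Hiroshima~\cite{Hir18} and Assaf and Oguz~\cite{AO20} realized them
on shifted tableaux, and Assaf and Oguz proposed local axioms for them. Gillespie, Hawkes, Poh and Schilling~\cite{GHPS} showed
that these axioms do not suffice. They introduced a graph $G(\CC)$ on the type $A$ components of a crystal $\CC$ and three
connectivity axioms \textbf{C0}--\textbf{C2}. Their main theorem~\cite[Theorem~5.1]{GHPS} says that a crystal satisfying the
local and connectivity axioms is isomorphic to a component $\DD$ of $\BB^{\otimes\ell}$ as soon as $G(\CC)\cong G(\DD)$.

The proof in~\cite{GHPS}, which is the only one we know, has two parts. The first verifies the connectivity axioms for words.
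For \textbf{C1} this takes a long sequence of claims about the positions at which two strings of crystal operators
act~\cite[Appendix~A]{GHPS}. The second part reconstructs $f_{-1}$ from the axioms, case by case.

In this paper, we replace both parts. The local axioms direct attention to certain words $g_{j,k}$ close to a lowest weight
element. If $p<q$ are the positions of the first two letters $1$ in such a word, then its recording tableau has the form
$p\cdot(q\cdot T)$, where the dot denotes column insertion. We observe that $f_{-1}$ turns this tableau into
$q\cdot(p\cdot T)$. The two insertions commute unless their bumping routes meet, and if they meet, then one box of the shape
moves. This fact and a minimal counterexample argument prove the theorem, without the hypotheses \textbf{C0} and \textbf{C2}
(see Theorem~\ref{theorem.main}). The same bumping routes show that words satisfy all three connectivity axioms.

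Several ingredients come from earlier work. The elements $g_{j,k}$ and the reduction to them are due to~\cite{GHPS}. The closest
precedent for Section~\ref{section.insertion} is the proof of~\cite[Proposition~A.2]{GHPS}, which obtains the dichotomy behind
Proposition~\ref{proposition.crossing} by following two letters through the row insertion of a whole word. We use the symmetry
of the RSK correspondence to concentrate everything in the last two insertions. Comparing two bumping routes is a classical
technique; see~\cite{Ful97}, and~\cite{AR23} for a row route and a column route. We assume only standard facts about type $A$
crystals and RSK, which are stated below. No result of~\cite{GHPS} is used. References to that paper follow the numbering of its
2018 arXiv version.

The paper is organized as follows. Section~\ref{section.queer} fixes notation and describes the type $A$ elements that we need.
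Section~\ref{section.axioms} treats the local axioms. In Section~\ref{section.graph}, we recall the graph $G(\CC)$ and the
connectivity axioms, and determine how $f_{-1}$ passes between type $A$ components. The characterization is proved in
Section~\ref{section.characterization}. Appendix~\ref{appendix}, on which that proof does not depend, verifies the connectivity
axioms for words.

\section{Queer supercrystals}
\label{section.queer}

We recall the crystals of words in Section~\ref{section.definition}. In Section~\ref{section.lowest}, we describe some elements
near the bottom of a type $A$ crystal.

\subsection{Definition of the crystals}
\label{section.definition}

Fix $n\geqslant1$, and put $I_0=\{1,\ldots,n\}$ and $J=\{2,\ldots,n\}$. Conditions involving an operator of index greater than
$n$ are to be ignored. We use the standard notation $e_i,f_i,\varepsilon_i,\varphi_i,\wt$ for crystals of type
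$A_n$~\cite{BS17}. Here $\varepsilon_i$ and $\varphi_i$ are string lengths, and weights lie in
$\mathbb{Z}_{\geqslant0}^{n+1}$. An element $b$ is \defn{$K$-lowest} if $\varphi_i(b)=0$ for all $i\in K$. The connected
components for the operators indexed by $I_0$ are called \defn{$I_0$-components}.

\begin{definition}[\cite{GJKKK14}]
\label{definition.queer}
An \defn{abstract $\mathfrak{q}(n+1)$-crystal} is a type $A_n$ crystal with two further, mutually inverse partial operators
$e_{-1}$ and $f_{-1}$. The operator $f_{-1}$ lowers the weight by the simple root $\alpha_1$. For $i\geqslant3$, both operators
commute with $e_i,f_i$ and preserve $\varepsilon_i,\varphi_i$.
\end{definition}

We write $b\to c$ if $f_{-1}b=c\neq0$, and call this an \defn{arrow} with \defn{source} $b$ and \defn{target} $c$.

The \defn{crystal of words} $\BB^{\otimes\ell}$ consists of the words of length $\ell$ in the letters $1,\ldots,n+1$. The $i$-th
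coordinate $\wt(b)_i$ of the weight counts the letters $i$ in $b$. For $i\in I_0$, bracket letters $i+1$ with later letters $i$
in the manner of parentheses. Then $f_i$ changes the last unbracketed $i$ to $i+1$, and $e_i$ changes the first unbracketed
$i+1$ to $i$. Thus $\varphi_i(b)$ is the largest excess of letters $i$ over letters $i+1$ in a prefix of $b$. The operator
$f_{-1}$ looks at the first letter of $b$ that lies in $\{1,2\}$ and, if it is a $1$, changes it to $2$. An operator gives $0$
when the required letter does not exist.

A type $A_n$ crystal is a Stembridge crystal if and only if each of its components is isomorphic to the crystal of semistandard
tableaux of some partition shape with entries at most $n+1$; see~\cite{Ste03} and~\cite{BS17}. This holds for
$\BB^{\otimes\ell}$. The partition is the \defn{shape} of the component.

We number the rows of a shape $0,1,\ldots,n$ \emph{from the shortest to the longest}, and draw row $0$ on top. Our row $r$ is
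row $n+1-r$ in~\cite{GHPS}. With this convention, the shape $\lambda=(\lambda_0\leqslant\cdots\leqslant\lambda_n)$ of a component
is the weight of its unique $I_0$-lowest element. We write $\delta_r$ for the weight of the letter $r+1$, so that adding
$\delta_r$ to a shape adds a box to row $r$.

\subsection{Elements near a lowest weight element}
\label{section.lowest}

Let $v$ be an $I_0$-lowest element of weight $\lambda$ in a Stembridge crystal. For $1\leqslant j\leqslant k\leqslant n$ and for
$0\leqslant h<j\leqslant n$, respectively, set
\[
	g_{j,k}(v)=(e_1\cdots e_j)(e_1\cdots e_k)v
	\qquad\text{and}\qquad
	y_{j,h}(v)=(e_2\cdots e_j)(e_1\cdots e_h)v,
\]
where an empty product is the identity. When these elements are nonzero,
\begin{equation}
\label{equation.weights}
	\wt(g_{j,k}(v))=\lambda+2\delta_0-\delta_j-\delta_k,
	\qquad
	\wt(y_{j,h}(v))=\lambda+\delta_0+\delta_1-\delta_j-\delta_h.
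\end{equation}
Part (2) of the next lemma is~\cite[Lemma~3.3]{GHPS}.

\begin{lemma}
\label{lemma.lowest}
Let $b$ lie in the $I_0$-component of $v$.
\begin{enumerate}
\item We have $\varphi_1(b)\leqslant\wt(b)_1-\lambda_0$. If $b$ is $J$-lowest, then equality holds, and $b$ is the only
$J$-lowest element of its weight in the component.
\item The element $b$ is $J$-lowest with $\varphi_1(b)=2$ if and only if it is some $g_{j,k}(v)$.
\item If $\varphi_1(b)=0$, $\varphi_2(b)\leqslant1$ and $\varphi_i(b)=0$ for $i\geqslant3$, then $b$ is some $y_{j,h}(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing words and replacing each letter $a$ by $n+2-a$ interchanges $f_i$ and $e_{n+1-i}$. We may therefore model the
component by tableaux rotated through $180^\circ$. Their rows are right-justified, entries increase weakly to the right and
strictly downwards, and the rows are read in the order $n,\ldots,0$, each from left to right. Row $r$ of $v$ contains only the
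letter $r+1$. Applying this to the subtableau of entries $\geqslant m$, we see that $b$ is $\{m,\ldots,n\}$-lowest if and only
if each entry $\geqslant m$ in a row $r$ equals $r+1$.

Row $0$ always consists of $1$'s, so every element of the component has at least $\lambda_0$ letters $1$. This gives the
inequality in (1). A $J$-lowest tableau arises from $v$ by overwriting initial segments of rows with $1$'s, so its weight
determines it. The $1$'s in row $0$ have $2$'s below them and are bracketed, while the other $1$'s are read before all $2$'s.
Hence $\varphi_1(b)$ counts the $1$'s outside row $0$, which proves (1).

By the bracketing rule, $e_1\cdots e_k$ overwrites the first entry of row $k$ of $v$ with $1$. After that, $e_1\cdots e_j$ with
$j\leqslant k$ overwrites the first remaining $j+1$ in row $j$ with $1$, whereas $e_2\cdots e_j$ with $j>k$ overwrites the first
entry of row $j$ with $2$. In each case the result is nonzero exactly when this prescription yields a tableau. This proves (2).

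In (3), the tableau $b$ arises from $v$ by overwriting initial segments of rows with $1$'s and $2$'s. As before, $\varphi_2(b)$
counts the $2$'s outside row $1$, so there is at most one. A $1$ in a row $h\geqslant1$ can only be bracketed with a $2$ in a
row $j>h$. Hence either $b=v=y_{1,0}(v)$, or $b$ has one $2$ in a row $j\geqslant2$ and at most one $1$ outside row $0$, lying
in a row $h<j$. In the latter case $b=y_{j,h}(v)$, where $h=0$ if there is no such $1$.
\end{proof}

\section{Local axioms}
\label{section.axioms}

The following axioms are those of Assaf and Oguz~\cite{AO20}, in the form of~\cite[Definition~3.1]{GHPS}.

\begin{definition}[\defn{Local queer axioms}]
\label{definition.local}
Let $\CC$ be an abstract $\mathfrak{q}(n+1)$-crystal. In \textbf{LQ4}--\textbf{LQ6}, $b\to c$ is any arrow of $\CC$.
\begin{enumerate}
\item[\textbf{LQ1.}] As a type $A_n$ crystal, $\CC$ is a Stembridge crystal.
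\item[\textbf{LQ2.}] No element is both a source and a target.
\item[\textbf{LQ3.}] Every element $b$ with $\wt(b)_1+\wt(b)_2>0$ is a source or a target.
\item[\textbf{LQ4.}] If $\varphi_1(b)>2$, then $f_1c=f_{-1}f_1b$ and
$(\varphi_1(c),\varepsilon_1(c))=(\varphi_1(b)-2,\varepsilon_1(b))$. If $\varphi_1(b)=1$, then $c=f_1b$.
\item[\textbf{LQ5.}] If $\varphi_2(b)>0$, then $f_2c=f_{-1}f_2b$ and
$(\varphi_2(c),\varepsilon_2(c))=(\varphi_2(b)+1,\varepsilon_2(b))$. If $\varphi_2(b)=0$, then
$(\varphi_2(c),\varepsilon_2(c))$ is $(1,\varepsilon_2(b))$ or $(0,\varepsilon_2(b)-1)$.
\item[\textbf{LQ6.}] If $i\geqslant3$ and $\varphi_i(b)>0$, then $f_ic=f_{-1}f_ib$ and
$(\varphi_i(c),\varepsilon_i(c))=(\varphi_i(b),\varepsilon_i(b))$.
\end{enumerate}
\end{definition}

These axioms and Definition~\ref{definition.queer} have three immediate consequences.
\begin{enumerate}
\item[\textbf{P1.}] The arrows form a perfect matching of the elements $b$ with $\wt(b)_1+\wt(b)_2>0$.
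\item[\textbf{P2.}] Let $b\to c$. If $i\in J$ and $\varphi_i(b)>0$, or if $i=1$ and $\varphi_1(b)>2$, then $f_ib$ and $f_ic$
are nonzero and $f_ib\to f_ic$.
\item[\textbf{P3.}] Let $b\to c$. Then $\varphi_2(b)>0$ if and only if $\varphi_2(c)>1$, and $\varphi_i(b)=\varphi_i(c)$ for
$i\geqslant3$. In particular, if $c$ is $J$-lowest, then so is $b$.
\end{enumerate}

An arrow $b\to c$ is \defn{terminal} if \textbf{P2} does not apply to it, that is, if $b$ is $J$-lowest and
$\varphi_1(b)\leqslant2$. It is \defn{crossing} if $b$ and $c$ lie in different $I_0$-components.

\begin{proposition}[\cite{AO20}]
\label{proposition.local}
The crystal $\BB^{\otimes\ell}$ satisfies the local queer axioms. Moreover, each of its arrows $b\to c$ satisfies
\begin{equation}
\label{equation.phi}
	\varphi_1(b)\geqslant1\qquad\text{and}\qquad\varphi_1(c)=\max(\varphi_1(b)-2,0).
\end{equation}
\end{proposition}

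\begin{proof}
We have already noted \textbf{LQ1}, and \textbf{LQ2}, \textbf{LQ3}, \textbf{LQ6} are clear from the definition of $f_{-1}$.
Let $b\to c$.

The $\{1,2\}$-subwords of $b$ and $c$ are $1w$ and $2w$ for some $w$. Let $1^r2^s$ be the unbracketed letters of $w$. Then $b$
has unbracketed letters $1^{r+1}2^s$. If $r=0$, then $c=f_1b$. If $r\geqslant1$, then $c$ has unbracketed letters $1^{r-1}2^s$,
and for $r\geqslant2$ the operator $f_1$ changes the same letter of $w$ in both words. This gives \textbf{LQ4}
and~\eqref{equation.phi}.

The $\{2,3\}$-subwords of $b$ and $c$ are $3^tw'$ and $3^t2w'$ for some $t$ and $w'$. Cancelling the brackets inside $w'$ leaves
$3^t2^r3^s$ and $3^t2^{r+1}3^s$, for new values of $r$ and $s$. The cases $r>t$, $r=t$ and $r<t$ are the three alternatives in
\textbf{LQ5}. In the first of them, $f_2$ changes the same letter of $w'$ in both words, so it commutes with $f_{-1}$.
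\end{proof}

\section{The graph on type $A$ components}
\label{section.graph}

In Section~\ref{section.connectivity}, we state the connectivity axioms. Section~\ref{section.insertion} compares two column
insertions, and Section~\ref{section.crossing} applies the comparison to the crossing arrows of $\BB^{\otimes\ell}$.

\subsection{Connectivity axioms}
\label{section.connectivity}

Let $\CC$ satisfy the local queer axioms. We name each $I_0$-component by its $I_0$-lowest element.

\begin{definition}[{\cite[Definition~4.1]{GHPS}}]
The \defn{component graph} $G(\CC)$ has the $I_0$-components of $\CC$ as vertices, each labeled by its shape. It has an edge
from $v$ to $v'$ if some crossing arrow leads from the component of $v$ to that of $v'$. We say that this edge has
\defn{type $(k,h)$} if $0\leqslant h<k\leqslant n$ and $\wt(v')=\wt(v)-\delta_k+\delta_h$.
\end{definition}

Isomorphisms of component graphs preserve the labels, as they do in the proof of~\cite[Theorem~5.1]{GHPS}. This is necessary:
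for $n=1$, the components of the words $11$ and $111$ both have a single edge as their graph.

\begin{definition}[{\defn{Connectivity axioms}~\cite[Definition~4.4]{GHPS}}]
\label{definition.connectivity}
The following are required whenever $v$ is $I_0$-lowest and $g_{j,k}(v)\neq0$.
\begin{enumerate}
\item[\textbf{C0.}] If $(e_1\cdots e_k)v$ is a source, then so is $g_{j,k}(v)$.
\item[\textbf{C1.}] If there is an edge of type $(k,h)$ from $v$ to $v'$ with $h<j$, then $g_{j,k}(v)\to y_{j,h}(v')$.
\item[\textbf{C2.}] Suppose that (a) an edge of type $(k,h)$ with $h\geqslant j$ leaves $v$, or (b) no edge of type $(k,h)$
leaves $v$, for any $h$. If $g_{j,k}(v)$ is a source, then $f_{-1}g_{j,k}(v)=(e_2\cdots e_k)(e_1\cdots e_j)v$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~4.6]{GHPS}}]
\label{theorem.connectivity}
The connectivity axioms hold in $\BB^{\otimes\ell}$.
\end{theorem}

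We prove Theorem~\ref{theorem.connectivity} in Appendix~\ref{appendix}. For the characterization itself,
Proposition~\ref{proposition.crossing} below is enough.

\subsection{Exchanging two insertions}
\label{section.insertion}

From now on, tableaux are left-justified, drawn in French notation, and read row by row from the top. Let $P(w)$ and $Q(w)$ be
the RSK insertion and recording tableaux of a word $w$.

For a tableau $T$ with distinct entries and a new letter $x$, let $x\cdot T$ be the result of \defn{column insertion}. The
letter $x$ replaces the smallest larger entry of the first column, the bumped entry is inserted into the next column in the same
way, and so on. The process ends when a letter finds no larger entry and is placed on top of its column. One can recover $x$ and
$T$ from $x\cdot T$ and the shape of $T$.

We use four standard facts. For \textbf{R1} see~\cite[Theorem~3.8]{LT95} or~\cite[Chapter~8]{BS17}; for the others
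see~\cite[Sections~2.1, 4.1 and~A.2]{Ful97}.
\begin{enumerate}
\item[\textbf{R1.}] Two words lie in the same $I_0$-component if and only if they have the same recording tableau. The shape of
this tableau is the shape of the component.
\item[\textbf{R2.}] (Symmetry of RSK.) If $R_r$ is the increasing list of the positions of the letter $r+1$ in $b$, then
$Q(b)=P(R_0R_1\cdots R_n)$.
\item[\textbf{R3.}] The tableau $P(ww')$ depends only on $P(w)$ and $P(w')$, and $P(xw)=x\cdot P(w)$. Every tableau is the
insertion tableau of its reading word.
\item[\textbf{R4.}] (Column bumping lemma.) If $p<q$, then in $q\cdot(p\cdot T)$ the second new box lies in a strictly higher row
than the first.
\end{enumerate}

Let $T$ have distinct entries, let $p<q$ be two new letters, and put $U=q\cdot T$. Write $T_t$ and $U_t$ for the $t$-th columns.
Let $q=q_1<\cdots<q_m$ be the letters placed in columns $1,\ldots,m$ when $q$ is inserted into $T$, so that the new box $U/T$
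lies in column $m$. Let $p=p_1<p_2<\cdots$ be the corresponding letters for the insertion of $p$ into $U$.

If $p_t<q_t$, then $p_t$ bumps an entry of $U_t$ that is at most $q_t$, because $q_t\in U_t$. By induction, $p_{t+1}$ exists and
\begin{equation}
\label{equation.routes}
	p_{t+1}\leqslant q_t\qquad\text{for }1\leqslant t\leqslant m.
\end{equation}
The \defn{meeting column} is the smallest $d$ with $p_{d+1}=q_d$, if there is one.

\begin{lemma}
\label{lemma.exchange}
If there is no meeting column, then $q\cdot(p\cdot T)=p\cdot U$. If the meeting column is $d$, then:
\begin{enumerate}
\item The tableau $q\cdot(p\cdot T)$ is obtained by inserting $p$ into $U$ with one modification: the letter $p_{d+1}$ bumped
from column $d$ is inserted into column $d$ again, and the insertion continues from there.
\item Its shape is that of $U$ with one box added, in a row strictly above the box $U/T$.
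\end{enumerate}
\end{lemma}

\begin{proof}
Compute $q\cdot(p\cdot T)$ one column at a time. If $p_{t+1}<q_t$, then $p_{t+1}$ is an entry of $T_t$ lying between $p_t$ and
$q_t$. Inserting $p_t$ and $q_t$ into $T_t$ then affects different boxes, and each letter has the same effect in either order.
This proves the first assertion, and it shows that $q\cdot(p\cdot T)$ and $p\cdot U$ agree to the left of a meeting column $d$.

No entry of $T_d$ lies between $p_d$ and $q_d$. So $p_d$ takes the box of column $d$ that $q_d$ takes in $U$, and from there on
the insertion of $p$ into $T$ coincides with that of $q$. Thus column $d$ of $p\cdot T$ is $U_d$ with $p_{d+1}$ replaced by
$p_d$, and the later columns are those of $U$. It remains to insert $q_d=p_{d+1}$ into column $d$, which gives (1). Since
$p\cdot T$ has the same shape as $U$, part (2) follows from \textbf{R4}.
\end{proof}

\subsection{Crossing arrows}
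\label{section.crossing}

We now show that $f_{-1}$ performs this exchange.

\begin{lemma}
\label{lemma.recording}
Let $v\in\BB^{\otimes\ell}$ be $I_0$-lowest of weight $\lambda$, and let $b=g_{j,k}(v)\neq0$. Let $p<q$ be the positions of the
first two letters $1$ in $b$. There is a tableau $T$ of shape $\lambda-\delta_j-\delta_k$ such that:
\begin{enumerate}
\item $Q(v)=p\cdot(q\cdot T)$, and $q\cdot T$ has shape $\lambda-\delta_k$.
\item The word $b$ is a source if and only if $p$ is smaller than all entries in row $1$ of $T$. In this case
$Q(f_{-1}b)=q\cdot(p\cdot T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $R_0,\ldots,R_n$ for $b$ as in \textbf{R2}, and write $R_0=p\,q\,R_0'$. By Lemma~\ref{lemma.lowest}(2), the word $b$ is
$J$-lowest with $\varphi_1(b)=2$. Hence, once positions $p$ and $q$ are ignored, every prefix has at least as many letters $i+1$
as letters $i$, for all $i\in I_0$. This says that $R_0',R_1,\ldots,R_n$ are the rows of a tableau $T$. Its shape is
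$\lambda-\delta_j-\delta_k$ by~\eqref{equation.weights}, and $Q(v)=Q(b)=p\cdot(q\cdot T)$ by \textbf{R1}--\textbf{R3}.
By~\eqref{equation.routes}, the box added by $p$ lies strictly to the right of the box added by $q$. Since $j\leqslant k$, it
lies in row $k$. This proves (1).

The criterion in (2) is the definition of $f_{-1}$. When it holds,
\[
	Q(f_{-1}b)=P(q\,R_0'\,p\,R_1R_2\cdots R_n).
\]
Here $p$ is smaller than every entry of the tableau with the two rows $R_0'$ and $R_1$. Column inserting $p$ into this tableau
just pushes $R_1$ one step to the right, so $P(p\,R_0'R_1)=P(R_0'\,p\,R_1)$. By \textbf{R3}, we get
$Q(f_{-1}b)=q\cdot(p\cdot T)$.
\end{proof}

\begin{proposition}
\label{proposition.crossing}
Every terminal crossing arrow of $\BB^{\otimes\ell}$ has the form
\[
	g_{j,k}(v)\to y_{j,h}(v'),\qquad\text{where } h<j\leqslant k \text{ and } \wt(v')=\wt(v)-\delta_k+\delta_h.
\]
Every edge of the component graph comes from such an arrow, and hence has a type $(k,h)$.
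\end{proposition}

\begin{proof}
Let $b\to c$ be terminal and crossing, from the component of $v$ to that of $v'$. By~\eqref{equation.phi} and \textbf{LQ4}, we
have $\varphi_1(b)=2$, so $b=g_{j,k}(v)$ for some $j\leqslant k$. Since $Q(c)\neq Q(b)$, the two insertions in
Lemma~\ref{lemma.recording} do not commute. Lemma~\ref{lemma.exchange}(2) gives $\wt(v')=\wt(v)-\delta_k+\delta_h$ with $h<j$.

By~\eqref{equation.phi} and \textbf{P3}, Lemma~\ref{lemma.lowest}(3) applies to $c$, so $c=y_{j',h'}(v')$ for some $h'<j'$.
Comparing $\wt(c)=\wt(b)-\delta_0+\delta_1$ with~\eqref{equation.weights} gives $\delta_{j'}+\delta_{h'}=\delta_j+\delta_h$.
Thus $(j',h')=(j,h)$.

Finally, repeated use of \textbf{P2} turns any arrow into a terminal arrow between the same two components.
\end{proof}

\begin{example}
\label{example.crossing}
Let $n=3$ and $v=4344$, as in~\cite[Remark~5.3]{GHPS}. Then $g_{2,3}(v)=4114$ and $g_{3,3}(v)=4113$. For both words $p=2$ and
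$q=3$, and the tableaux $T$ are $\ytableaushort{14}$ and $\ytableaushort{4,1}$\,, respectively. In both cases the meeting column
is $1$, and
\[
	U=\ytableaushort{3,14}\,,\qquad
	p\cdot U=\ytableaushort{2,134}\,,\qquad
	q\cdot(p\cdot T)=\ytableaushort{3,2,14}\,.
\]
The last tableau is $Q(v')$ for $v'=4324$. So the arrows $4114\to4214=y_{2,1}(v')$ and $4113\to4213=y_{3,1}(v')$ give the same
edge, of type $(3,1)$.
\end{example}

\section{Characterization of queer crystals}
\label{section.characterization}

We can now prove the main result. With connectedness of $\CC$ and the axioms \textbf{C0} and \textbf{C2} added to the
hypotheses, it is~\cite[Theorem~5.1]{GHPS}.

\begin{theorem}
\label{theorem.main}
Let $\CC$ be an abstract $\mathfrak{q}(n+1)$-crystal and let $\DD$ be a connected component of $\BB^{\otimes\ell}$. Assume that:
\begin{enumerate}
\item the local queer axioms of Definition~\ref{definition.local} hold in $\CC$;
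\item axiom \textbf{C1} of Definition~\ref{definition.connectivity} holds in $\CC$;
\item $G(\CC)\cong G(\DD)$.
\end{enumerate}
Then $\CC$ and $\DD$ are isomorphic.
\end{theorem}

\begin{proof}
By \textbf{LQ1}, the isomorphism of graphs lifts to an isomorphism of type $A_n$ crystals. So we may regard $\CC$ and $\DD$ as one
finite type $A_n$ crystal with two sets of arrows that have the same component graph. We write $b\to c$ for the arrows of $\DD$
and $b\dashrightarrow c$ for those of $\CC$. Both sets satisfy \textbf{P1}--\textbf{P3}. Call an element \defn{good} if the
operators $e_{-1}$ of $\CC$ and $\DD$ agree on it. We must show that every element is good.

\smallskip
\noindent\textbf{Claim 1:} Every terminal crossing arrow of $\DD$ is an arrow of $\CC$.

By Proposition~\ref{proposition.crossing}, such an arrow is $g_{j,k}(v)\to y_{j,h}(v')$, and it gives an edge of type $(k,h)$ from
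$v$ to $v'$ with $h<j$. Now apply \textbf{C1} in $\CC$.

\smallskip
\noindent\textbf{Claim 2:} If $a\dashrightarrow z$ and $a$ is $J$-lowest, then $\varphi_1(z)<\varphi_1(a)$.

Let $\lambda$ and $\mu$ be the shapes of the components of $a$ and $z$. Every edge has a type, so $\mu_0\geqslant\lambda_0$. By
Lemma~\ref{lemma.lowest}(1),
\[
	\varphi_1(z)\leqslant\wt(z)_1-\mu_0\leqslant\wt(a)_1-1-\lambda_0=\varphi_1(a)-1.
\]

\smallskip
\noindent\textbf{Claim 3:} If $a\to z$, the element $a$ is $J$-lowest, $\varphi_1(z)>0$, and $f_1z$ is good, then
$a\dashrightarrow z$.

By~\eqref{equation.phi} we have $\varphi_1(a)>2$. So $f_1a\to f_1z$, and hence $f_1a\dashrightarrow f_1z$. Suppose that
$a'\dashrightarrow a$ for some $a'$. Then $a'$ is $J$-lowest by \textbf{P3}, and $\varphi_1(a')>2$ by Claim~2. Thus
$f_1a'\dashrightarrow f_1a$ by \textbf{P2}, and $f_1a$ is both a source and a target in $\CC$, which is impossible. Therefore
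$a\dashrightarrow z'$ for some $z'$. Now \textbf{P2} gives $f_1z'=f_1z$, so $z'=z$.

\smallskip
Suppose that some element is not good. Choose such an element $c$ whose weight is minimal in dominance order. Among those of
this weight, choose $c$ so that the shape $\lambda$ of its component maximizes $\sum_r r\lambda_r$. This sum decreases along
every edge. Hence the following elements are good:
\begin{enumerate}
\item[(i)] all elements of weight $\wt(c)-\alpha_i$ with $i\in I_0$;
\item[(ii)] all elements of weight $\wt(c)$ in a component that has an edge to the component of $c$.
\end{enumerate}
By (i), the element $c$ is a source in both crystals or in neither. It is a target in at least one, so by \textbf{P1} it is a
target in both. Thus
\[
	b\to c\qquad\text{and}\qquad b'\dashrightarrow c\qquad\text{with } b\neq b'.
\]
For $i\in J$, property \textbf{P3} shows that $\varphi_i(b)>0$ if and only if $\varphi_i(b')>0$. In that case \textbf{P2} and (i)
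would give $f_ib=f_ib'\neq0$. So $b$ and $b'$ are both $J$-lowest. Claim~3 and (i) now force $\varphi_1(c)=0$, and therefore
both arrows are terminal by \textbf{P2}.

By Claim~1, the arrow $b\to c$ is not crossing. Since $b$ and $b'$ are distinct $J$-lowest elements of the same weight,
Lemma~\ref{lemma.lowest}(1) puts them in different components. Hence $b'\dashrightarrow c$ is crossing, and (ii) applies to the
component of $b'$. By \textbf{P1}, the element $b'$ is a target or a source in $\DD$.

If $a\to b'$, then $a$ is $J$-lowest by \textbf{P3}, we have $\varphi_1(b')>0$ by Claim~2, and $f_1b'$ is good by (ii). Claim~3
gives $a\dashrightarrow b'$, although $b'$ is a source in $\CC$.

If $b'\to c'$, then this arrow is terminal. It is an arrow of $\CC$, by Claim~1 if it is crossing and by (ii) if it is not. So
$c'=c$, and $b'=b$.

Both cases are contradictory, so every element is good.
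\end{proof}

\begin{remark}
Conversely, every component of $\BB^{\otimes\ell}$ satisfies the local and connectivity axioms, by
Proposition~\ref{proposition.local} and Theorem~\ref{theorem.connectivity}. In particular, \textbf{C0} and \textbf{C2} are
consequences of the hypotheses of Theorem~\ref{theorem.main}.
\end{remark}

\appendix
\section{Proof of Theorem~\ref{theorem.connectivity}}
\label{appendix}

Fix an $I_0$-lowest word $v$ of weight $\lambda$ and an index $k$. We consider only those $j\leqslant k$ for which
$g_j:=g_{j,k}(v)$ is nonzero. For each of them, Lemma~\ref{lemma.recording} writes $Q(v)=p\cdot U$, where $U=q\cdot T$ has shape
$\lambda-\delta_k$. Since column insertion is reversible, \emph{$p$ and $U$ do not depend on $j$}.

\begin{lemma}
\label{lemma.sources}
Either $(e_1\cdots e_k)v$ and all the $g_j$ are sources, or none of them is.
\end{lemma}

\begin{proof}
The first columns of $T$ and $U$ differ in one box, where $q$ is added or replaces a larger entry. Since $p<q$,
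Lemma~\ref{lemma.recording}(2) shows that $g_j$ is a source if and only if $p$ is smaller than all entries in row $1$ of $U$.

The word $x=(e_1\cdots e_k)v$ is $J$-lowest with $\varphi_1(x)=1$, by the proof of Lemma~\ref{lemma.lowest}. Argue as for
Lemma~\ref{lemma.recording}, ignoring only the first letter $1$. This writes $Q(v)$ as the insertion of the position of that
letter into a tableau of shape $\lambda-\delta_k$, whose row $1$ lists the positions of the $2$'s. By reversibility, the position
is $p$ and the tableau is $U$. So the same criterion decides whether $x$ is a source.
\end{proof}

\begin{lemma}
\label{lemma.same}
Suppose that $g_j$ is the source of a crossing arrow, which gives an edge of type $(k,h)$ from $v$ to $v'$. Then for every
$j'>h$, the word $f_{-1}g_{j'}$ lies in the component of $v'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma.sources}, the word $g_{j'}$ is a source. Use the notation of Section~\ref{section.insertion} for $g_j$, with
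meeting column $d$. Let $q'_1<\cdots<q'_{m'}$ be the letters playing the role of the $q_t$ for $g_{j'}$, so that $m'$ is the
length of row $j'$ of $U$. The letters $p_t$ are the same for both words.

The modified insertion of Lemma~\ref{lemma.exchange}(1) produces $Q(v')$ and ends in row $h$, in some column $m''\geqslant d$.
Since $h<j'$, we have $m''\leqslant m'$. By~\eqref{equation.routes}, $p_{d+1}\leqslant q'_d$. If this inequality were strict,
the reinserted letter $p_{d+1}$ would bump an entry that is at most $q'_d$. By the induction that proves~\eqref{equation.routes},
an entry would then be bumped from each of the columns $d,\ldots,m'$, contradicting $m''\leqslant m'$. Hence
$q'_d=p_{d+1}=q_d$.

Now $q_{t-1}$ is the largest entry of $U_{t-1}$ that is smaller than $q_t$, and likewise for $q'_{t-1}$. So $q'_t=q_t$ for all
$t\leqslant d$, and $d$ is also the meeting column for $g_{j'}$. The rule in Lemma~\ref{lemma.exchange}(1) depends only on $p$,
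$U$ and $d$. Therefore $Q(f_{-1}g_{j'})=Q(v')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.connectivity}]
Axiom \textbf{C0} follows from Lemma~\ref{lemma.sources}.

By Proposition~\ref{proposition.crossing}, an edge of type $(k,h)$ from $v$ to $v'$ comes from an arrow with source $g_{j_0}$ for
some $j_0>h$. For every $j>h$, Lemma~\ref{lemma.same} puts $f_{-1}g_j$ in the component of $v'$, and
Proposition~\ref{proposition.crossing} identifies it as $y_{j,h}(v')$. This is \textbf{C1}.

In the situation of \textbf{C2}, suppose that the arrow with source $g_j$ is crossing. It gives an edge of type $(k,h')$ with
$h'<j$, which rules out (b). In case (a), the edge of type $(k,h)$ comes from some $g_{j_0}$ with $j_0>h\geqslant j>h'$. By
Lemma~\ref{lemma.same} the two edges have the same endpoint, contradicting $h\neq h'$. So $f_{-1}g_j$ lies in the component of
$v$. By~\eqref{equation.phi} and \textbf{P3}, Lemma~\ref{lemma.lowest}(3) applies to it. The weights~\eqref{equation.weights}
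then force $j<k$ and $f_{-1}g_j=y_{k,j}(v)=(e_2\cdots e_k)(e_1\cdots e_j)v$.
\end{proof}

\begin{thebibliography}{GJKKK15}

\bibitem[AO20]{AO20}
S.~Assaf and E.~K.~Oguz.
Toward a local characterization of crystals for the quantum queer superalgebra.
\emph{Ann. Comb.} 24 (2020), 3--46.

\bibitem[AR23]{AR23}
A.~Abram and C.~Reutenauer.
On a lemma of Schensted.
\emph{Enumer. Comb. Appl.} 3 (2023), no.~3, Article S2R19.

\bibitem[BS17]{BS17}
D.~Bump and A.~Schilling.
\emph{Crystal Bases: Representations and Combinatorics}.
World Scientific, 2017.

\bibitem[Ful97]{Ful97}
W.~Fulton.
\emph{Young Tableaux}.
London Math. Soc. Student Texts 35, Cambridge University Press, 1997.

\bibitem[GHPS20]{GHPS}
M.~Gillespie, G.~Hawkes, W.~Poh, and A.~Schilling.
Characterization of queer supercrystals.
\emph{J. Combin. Theory Ser. A} 173 (2020), 105235; arXiv:1809.04647.

\bibitem[GJKKK14]{GJKKK14}
D.~Grantcharov, J.~H.~Jung, S.-J.~Kang, M.~Kashiwara, and M.~Kim.
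Crystal bases for the quantum queer superalgebra and semistandard decomposition tableaux.
\emph{Trans. Amer. Math. Soc.} 366 (2014), 457--489.

\bibitem[GJKKK15]{GJKKK15}
D.~Grantcharov, J.~H.~Jung, S.-J.~Kang, M.~Kashiwara, and M.~Kim.
Crystal bases for the quantum queer superalgebra.
\emph{J. Eur. Math. Soc.} 17 (2015), 1593--1627.

\bibitem[Hir18]{Hir18}
T.~Hiroshima.
$\mathfrak{q}$-crystal structure on primed tableaux and on signed unimodal factorizations of reduced words of type $B$.
arXiv:1803.05775.

\bibitem[Kas91]{Kas91}
M.~Kashiwara.
On crystal bases of the $q$-analogue of universal enveloping algebras.
\emph{Duke Math. J.} 63 (1991), 465--516.

\bibitem[LT95]{LT95}
B.~Leclerc and J.-Y.~Thibon.
The Robinson--Schensted correspondence as the quantum straightening at $q=0$.
arXiv:q-alg/9504004.

\bibitem[Ste03]{Ste03}
J.~R.~Stembridge.
A local characterization of simply-laced crystals.
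\emph{Trans. Amer. Math. Soc.} 355 (2003), 4807--4823.

\end{thebibliography}

\end{document}
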